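# A short proof of the Bickel–Li theorem, in corrected form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bickel and Li (2007) state that local linear regression in ℝ^D, with predictors on a d-dimensional manifold, has bias asymptotic to J₁h² and variance asymptotic to J₂/(nh^d). As printed, this is false: the variance can have the wrong order even on a C^∞ plane curve. We give a one-page proof of a corrected theorem, with explicit constants. It uses one orthogonal projection and one law of large numbers, and inverts no matrix. Counterexamples show that none of our three amendments can be dropped. For arbitrary C¹ charts, we prove the two rates at a random target and characterize the fixed targets at which they hold.

## 1. The statement and its history

Let (X_i,Y_i), 1 ≤ i ≤ n, be independent copies of (X,Y), with X in 𝒳 ⊂ ℝ^D. Put m(y) = E(Y | X=y) and v(y) = Var(Y | X=y). Translate the target point to 0. The local linear estimator is m̂ = ĝ(0), where ĝ minimizes

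$$\sum_i K(X_i/h)\,(Y_i-g(X_i))^2$$

over affine functions g on ℝ^D. Write b_n and V_n for its bias and variance given X₁,…,X_n. As usual, K ≥ 0, K ≢ 0, h → 0 and nh^d → ∞.

A *chart* is a C¹ homeomorphism φ from an open ball B ⊂ ℝ^d centred at 0 onto a relatively open set U ⊂ 𝒳, with φ(0) = 0 and L = Dφ(0) injective. The density f is defined by P(X ∈ φ(A)) = ∫_A f. The hypotheses of [1] are as follows.

- **(i)** K is bounded, continuous and radial.
- **(ii)** For some ε ∈ (0,1), E[K(X/h)^γ (1+|X|²); |X| > h^{1−ε}] = o(h^{d+2}) for γ = 1, 2.
- **(iii)** v is bounded.
- **(iv)** m is twice differentiable on ℝ^D, with bounded second derivatives.
- **(v)** f is C¹ and f(0) > 0.

After shrinking B, we may assume that φ is bi-Lipschitz and f is bounded. Theorem 2.1 of [1] asserts that, for some constants J₁ and J₂,

$$b_n=h^2\,(J_1+o_P(1)),\qquad V_n=\frac{J_2+o_P(1)}{nh^d}.\tag{1}$$

It is printed with J(1+o_P(1)), which is equivalent when J ≠ 0. We use the usual additive reading when J = 0.

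### Previous results

Ruppert and Wand [2] treated the case d = D. Bickel and Li adapt that calculation, in an argument they describe as semi-heuristic. They expand eight moment blocks, cancel a term by symmetry, and invert the Gram matrix by Woodbury's formula. However, their limiting block A₃ has rank d, so the inversion (A.2) is unjustified when d < D.

Aswani, Bickel and Tomlin [3] discuss this rank deficiency and penalize the estimated normal directions. Cheng and Wu [4] regress on an estimated tangent plane. Both obtain the intrinsic rates, but for modified estimators, on smoother manifolds, and through an analysis of local principal components.

For the unmodified fit, Liu, He and Tsai [5] compute curvature effects in a noiseless population problem on curves and hypersurfaces. Wu and Wu [6] study related effects for locally linear embedding. I know of no earlier valid proof of (1) for the unmodified estimator on a curved manifold.

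### The corrected theorem

**The printed theorem cannot be proved, because it is false** (Section 4). We prove its full conclusion, for the same estimator, under three amendments.

**(R)** The target is *regular*. This means that, after shrinking U, there are linear forms ℓ₁,…,ℓ_q whose restrictions to U span the restrictions of all linear forms, and

$$\ell_j(\varphi(z))=P_j(z)+o(|z|^{k_j})\qquad(z\to0).$$

Here the P_j are linearly independent, continuous and positively homogeneous of degrees k_j ≥ 1. Put k = max(2, k₁,…,k_q).

**(V)** v is continuous at 0.

**(T)** K(y) ≤ C(1+|y|)^{−α} for some α > d + 2k.

Condition (R) holds at every point of an analytic manifold, and on a dense open subset of every smooth one (Section 3). Condition (T) replaces (ii). It holds for all kernels with compact support or exponential tails, which are the kernels for which [1] verifies (ii).

Let

$$\kappa(u)=K(Lu),\qquad Q(u)=\tfrac12(Lu)^{\top}\nabla^2m(0)\,Lu,$$

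and let p minimize ∫κp² over 1 + span(P₁,…,P_q). These integrals are over ℝ^d.

**Theorem 1.** Assume (i), (iii), (iv), (R), (V) and (T), and let f be continuous and positive at 0. Then m̂ is uniquely defined with probability tending to one, and (1) holds with

$$J_1=\frac{\int\kappa\,p\,Q}{\int\kappa\,p^2},\qquad J_2=\frac{v(0)}{f(0)}\,\frac{\int\kappa^2p^2}{\big(\int\kappa\,p^2\big)^2}.$$

**What is new.** The contributions are Theorem 1 with its short proof, the counterexamples, and Theorem 4 on arbitrary C¹ charts. The proof of Theorem 1 needs no block inversion, symmetry cancellation, derivative of f or eigenvector perturbation. It allows the design matrix to be singular.

The tools are classical. Step 1 below is Frisch–Waugh partialling out [7], and the quantity λ_n is an empirical Christoffel function. Passing to lowest homogeneous terms is the "least space" construction of de Boor and Ron [8].

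## 2. Proof of Theorem 1

Define

$$\langle a,b\rangle_n=\frac1{nh^d}\sum_iK(X_i/h)\,a(X_i)\,b(X_i),\qquad \langle a,b\rangle=f(0)\int\kappa\,ab,$$

with seminorms ‖·‖_n and ‖·‖. Let 𝒜 be the set of affine functions g with g(0) = 1.

### Step 1. An exact formula

Let p̂ minimize ‖·‖_n over 𝒜, and put λ_n = ‖p̂‖_n². Then p̂ is orthogonal to every linear form. For affine g, the function g − g(0)p̂ is linear, so ⟨p̂,g⟩_n = λ_n g(0).

The residuals Y_i − ĝ(X_i) are also orthogonal to p̂. Hence, whenever λ_n > 0, the weights w_i = K(X_i/h)p̂(X_i)/(nh^dλ_n) satisfy

$$\hat m=\sum_iw_iY_i,\qquad \sum_iw_i\,g(X_i)=g(0)\quad\text{for all affine }g.\tag{2}$$

Put ρ_h(y) = (m(y) − m(0) − ∇m(0)·y)/h² and σ_h(y) = (K(y/h)v(y))^{1/2}. Then (2) gives

$$\frac{b_n}{h^2}=\frac{\langle\hat p,\rho_h\rangle_n}{\lambda_n},\qquad nh^dV_n=\frac{\|\sigma_h\hat p\|_n^2}{\lambda_n^2}.\tag{3}$$

### Step 2. A law of large numbers

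Write a_h ⇝ a if |a_h(y)| ≤ C(1+|y|/h)^k on 𝒳 and a_h(φ(hu)) → a(u) for almost every u.

**Lemma 2.** If a_h ⇝ a and c_h ⇝ c, then ⟨a_h,c_h⟩_n → ⟨a,c⟩ in probability.

*Proof.* Let ξ = K(X/h)a_h(X)c_h(X) and η = α − d − 2k > 0. By (T),

$$|\xi|\le C(1+|X|/h)^{-d-\eta}.$$

Outside U, |X| is bounded below, so this region contributes O(h^η) to h^{−d}Eξ. Inside U, substitute X = φ(hu). The integrand is dominated by C(1+|u|)^{−d−η}, so h^{−d}Eξ → ⟨a,c⟩. The same bound gives Eξ² = O(h^d). Thus ⟨a_h,c_h⟩_n has variance O(1/(nh^d)), which tends to 0. ∎

By Taylor's theorem, ρ_h ⇝ Q. By (V), the uniformly bounded functions σ_h satisfy σ_h ⇝ σ := (κv(0))^{1/2}. By (R), componentwise,

$$F_h:=(1,\ \ell_1/h^{k_1},\dots,\ell_q/h^{k_q})\ \rightsquigarrow\ F:=(1,P_1,\dots,P_q).$$

The required growth bound follows from |ℓ_j(y)| ≤ C|y|^{k_j} on 𝒳. This holds near 0 by (R), and elsewhere because k_j ≥ 1.

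### Step 3. Replacing p̂ by a deterministic function

The Gram matrix G of F is positive definite. Indeed, κ > 0 on a shell s < |Lu| < t. If a·F vanishes there, restricting to rays shows that each of its homogeneous parts vanishes, so a = 0.

By Lemma 2, the empirical Gram matrix of 1_U F_h tends to G. It is therefore at least (1−o_P(1))G as a quadratic form. On U we have p̂ = a·F_h for some a with first coordinate 1. Consequently

$$\lambda_n\ \ge\ \|1_U\,a\cdot F_h\|_n^2\ \ge\ (1-o_P(1))\,\|a\cdot F\|^2\ \ge\ (1-o_P(1))\,\|p\|^2 .$$

Write p = c·F and set p_h = c·F_h. Then p_h ∈ 𝒜 and p_h ⇝ p. Since p_h − p̂ is linear, Pythagoras and Lemma 2 give

$$\lambda_n+\|p_h-\hat p\|_n^2=\|p_h\|_n^2\ \to\ \|p\|^2 .$$

The last two displays show that λ_n → ‖p‖² > 0 and ‖p_h − p̂‖_n → 0 in probability.

Now ‖ρ_h‖_n = O_P(1) and σ_h is bounded. By the Cauchy–Schwarz and triangle inequalities, replacing p̂ by p_h in the numerators of (3) costs o_P(1). Lemma 2 then gives

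$$\frac{b_n}{h^2}\to\frac{\langle p,Q\rangle}{\|p\|^2}=J_1,\qquad nh^dV_n\to\frac{\|\sigma p\|^2}{\|p\|^4}=J_2$$

in probability. This proves Theorem 1. ∎

**The constants differ from those derived in [1].** Take φ(t) = (t,t²) and K(y) = (1−|y|²)₊. Then P₁ = u, P₂ = u² and p = 1 − 7u²/3. So J₁ = 0, in agreement with the population calculation in [5], and J₂ = (5/4)v(0)/f(0). Formula (A.6) of [1] gives 3/5 in place of 5/4. On a parabola, an ambient linear fit is a quadratic fit in t.

## 3. Which points are regular

**Proposition 3.** Condition (R) holds if U lies in a d-dimensional subspace, in particular if d = D. It also holds if φ is real analytic. If φ is C^{D−d+1}, it holds at every point of a dense open subset of U.

*Proof.* Suppose φ is C^s. Let N_s be the space of linear forms ℓ for which the order-s Taylor polynomial of ℓ∘φ at 0 is zero. We claim that (R) holds if every ℓ ∈ N_s vanishes on 𝒳 near 0.

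Order the monomials by increasing degree. Choose ℓ₁,…,ℓ_q whose Taylor polynomials form a row-echelon basis of the space of all such Taylor polynomials. Their lowest homogeneous parts P_j have distinct first monomials, so they are independent. The ℓ_j span all linear forms modulo N_s. This proves the claim.

In the flat case, take s = 1. In the analytic case, the decreasing sequence N_s stabilizes. For ℓ in the final space, ℓ∘φ has zero Taylor series and so vanishes.

For the last assertion, let E_s(z) be the span of the derivatives of φ at z of orders 1 to s, where s ≤ D−d+1. The dimensions of these spaces are bounded, integer-valued and lower semicontinuous. Hence they are locally constant on a dense open set. Take z₀ in that set. Since dim E₁ = d, one of two cases occurs.

- E_{D−d+1}(z₀) = ℝ^D. The claim applies at z₀, because the corresponding space N_s is zero.
- E_s = E_{s+1} near z₀ for some s ≤ D−d. Choose derivatives forming a local basis of E_s, and make them the columns of a matrix A(z). Then ∂_iA = AC_i with C_i continuous. If ℓA(z₀) = 0, uniqueness for linear differential equations along rays gives ℓA = 0 near z₀. So ℓ∘φ is locally constant, and the claim applies at z₀. ∎

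## 4. None of the amendments can be dropped

Each example satisfies (i)–(v) and two of the three amendments. Put t_j = 2^{−2^j}, so that t_{j+1} = t_j².

### Without (R), the variance rate fails

Let χ be smooth and nondecreasing, equal to 0 on (−∞,1] and to 1 on [2,∞). Define

$$\psi(t)=\sum_{j\ge1}t_j^{\,j}\,\chi(|t|/t_j).$$

The r-th derivative of the j-th term is O(t_j^{j−r}), so ψ is C^∞. Let X = (T,ψ(T)), with T uniform on (−1,1). Take m = 0, v = 1, K(y) = (1−|y|²)₊ and the standard bandwidth h = n^{−1/5}.

Consider the subsequence n = t_j^{−5}, on which h = t_j. On 2h² ≤ |t| ≤ h, the function ψ equals the constant c_j = ∑_{i>j} t_i^i. Note that 0 < c_j = o(h).

With probability tending to one, the sample has two points with 2h² ≤ |T| ≤ h/2 and one with |T| < h². These have positive weight and are not collinear. So the weighted design matrix has full rank, and the estimator is exactly that of [1].

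Let g(y) = 1 − y₂/c_j, which lies in 𝒜. At every sample point of positive weight, 0 ≤ g ≤ 1, and g = 0 unless |T| < 2h². The number N of points with |T| < 2h² is Binomial(n, 2h²). By (2) and Cauchy–Schwarz,

$$1=\Big(\sum_iw_i\,g(X_i)\Big)^2\le N\sum_iw_i^2=NV_n .$$

Therefore

$$V_n\ \ge\ \frac{1+o_P(1)}{2nh^2}.$$

Although d = 1, the quantity nhV_n tends to infinity in probability along this subsequence. This contradicts Theorem 2.1 of [1].

### Without (V), J₂ need not exist

Take d = D = 1, X uniform on (−1,1), and the same m, K and h. Let v(t) = 2 + (−1)^j for t_{j+1} < |t| ≤ t_j, and v = 1 elsewhere.

Along h = t_j^{3/2}, for every u ≠ 0, v(hu) tends to 3 for even j and to 1 for odd j. The proof of Theorem 1 applies to each subsequence. It gives two positive limits of nhV_n, in ratio 3 to 1.

### With (ii) in place of (T), J₁ need not exist

With probability 1/2 let X = (T,T²), where T is uniform on (−1/2,1/2). Otherwise let X = (0,1). Take v = 1, and let m be a smooth bump equal to 1 at (0,1) and to 0 on the arc. For any α ∈ (3,5), let

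$$K(y)=\cos^2(\pi|y|)\,(1+|y|)^{-\alpha}.$$

The expectations in (ii) are O(h^{1+ε(α−1)}), so (ii) holds for 2/(α−1) < ε < 1.

For fixed h, as n → ∞, b_n converges to the intercept a_h of the population weighted fit. By symmetry, the first coordinate drops out of that fit. Let S be the second coordinate of X, and put e_r = E[K(X/h)S^r] and ω = K((0,1)/h)/2. The two remaining normal equations give

$$a_h=\omega\,\frac{e_2-e_1}{e_0e_2-e_1^2}.$$

If 1/h ∈ ℤ + 1/2, then ω = 0 and a_h = 0. If 1/h ∈ ℤ, then ω ≍ h^α. Substituting T = hu gives e₀ ≍ h and e₁ ≍ h³. Also ω ≤ e₂ ≤ Ch^α, because |t|^{4−α} is integrable near 0. Hence −a_h ≍ h².

Let h run through the values 2/j so slowly that nh → ∞ and b_n = a_h + o_P(h²). Then b_n/h² has no limit in probability. Here d + 2k = 5, so the threshold in (T) cannot be lowered in general.

## 5. What is true for every C¹ chart

Step 1 also gives results without (R) or (V). They concern the rates

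$$b_n=O_P(h^2),\qquad V_n=O_P\big(1/(nh^d)\big).\tag{4}$$

We set b_n = V_n = ∞ when λ_n = 0, since m̂ is then undetermined. With h ≍ n^{−1/(d+4)}, (4) gives conditional mean squared error O_P(n^{−4/(d+4)}).

**Theorem 4.** Let φ be any C¹ chart, and assume (i) and (iii)–(v).

**(a)** Suppose K(0) > 0 and K(y) ≤ C(1+|y|)^{−α} with α > d+4. Let U′ ⊂ U be compact with P(X ∈ U′) > 0. Then (4) holds when the target is an independent copy X₀ of X conditioned to lie in U′.

**(b)** Suppose K is positive exactly on the open unit ball, and inf v > 0. Then (4) holds at 0 for all bandwidth sequences with h → 0 and nh^d → ∞ if and only if, for some c > 0,

$$P\big(|g(X)|>c\ \big|\ |X|<h\big)>c\qquad\text{for all }h<c\text{ and }g\in\mathcal A.\tag{5}$$

Part (a) uses the leave-one-out leverage argument of Forster and Warmuth [9]. Part (b) uses a small-ball argument of the kind in [10].

*Proof.* By (3), |b_n| ≤ h²‖ρ_h‖_n/√λ_n and nh^dV_n ≤ C/λ_n. The domination in Lemma 2, with k = 2, gives E‖ρ_h‖_n² = O(1). This bound is uniform over targets in U′, because φ is bi-Lipschitz, f is bounded, and U′ is at positive distance from 𝒳∖U. So (4) follows whenever 1/λ_n = O_P(1).

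**(a)** Choose δ > 0 with K ≥ δ on |y| ≤ δ. Partition U′ into O(h^{−d}) Borel cells of diameter at most δh. Start with unconditioned i.i.d. X₀,…,X_n. For X_i ∈ U′, let S_i be the minimum of ∑g(X_j)² over affine g with g(X_i) = 1. The sum runs over the other sample points in the cell of X_i.

In each cell, project orthogonally onto the space of vectors (g(X_j))_j with g affine. The i-th diagonal entry of this projection is

$$\max_g\frac{g(X_i)^2}{\sum_{X_j\in\text{cell}}g(X_j)^2}=\frac1{1+S_i},$$

and its trace is at most D+1. Summing over cells and using exchangeability,

$$E\left[\frac{1\{X_0\in U'\}}{1+S_0}\right]\le\frac{C}{nh^d}.$$

Markov's inequality gives nh^d/(1+S₀) = O_P(1) given X₀ ∈ U′. At the target X₀ we have nh^dλ_n ≥ δS₀. Since nh^d → ∞, it follows that 1/λ_n = O_P(1).

**(b)** Substituting X = φ(hu) shows that P(|X|<h) ∼ C₀h^d with C₀ > 0. So the window |y| < h contains N = C₀nh^d(1+o_P(1)) sample points. Given N, they are i.i.d. from the conditional law.

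Assume (5), and choose θ < 1 with 1 − θ^d < c/4. The Vapnik–Chervonenkis theorem [11] says that the empirical frequencies of half-spaces in ℝ^D converge to their probabilities, uniformly over half-spaces, at a rate independent of the law. For nonconstant g, the set {|g|>c} is a disjoint union of two half-spaces.

Hence, with probability tending to one, every g ∈ 𝒜 satisfies |g| > c at no fewer than cN/2 sample points in |y| ≤ θh. The weights K(X_i/h) are bounded below there, so 1/λ_n = O_P(1).

Conversely, suppose (5) fails. Choose h_j ↓ 0 and g_j ∈ 𝒜 with

$$P\big(|g_j(X)|>j^{-2}\ \big|\ |X|<h_j\big)\le j^{-2}.$$

Let n_j = ⌈jh_j^{−d}⌉, and use h = h_j for n_j ≤ n < n_{j+1}. At n = n_j, with probability 1 − O(1/j), every sample point in the window has |g_j| ≤ j^{−2}. Then either λ_n = 0, or (2) gives 1 ≤ j^{−4}N∑w_i². Since inf v > 0, nh^dV_n → ∞ in probability along n_j, and (4) fails. ∎
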